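# On the stochastic inventory problem with a fixed lifetime and a fixed ordering cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the periodic review inventory system for a product that perishes after $m$ periods, under i.i.d. demand and a fixed ordering cost. Nahmias (1978) solved the one-period problem and proposed that the structure of the multi-period policy be inferred from it. That structure has remained unknown. Its most basic feature is that, if it pays to order in some state, it also pays to order with less stock. We show that this property fails for every lifetime $m\ge3$ and every horizon of two or more periods, including the infinite horizon. A three-point demand distribution suffices, and the violation occurs in states that the optimal policy visits infinitely often. Moreover, the stock levels at which ordering is optimal may form arbitrarily many intervals. For $m=2$, we prove that a reorder point is optimal over an infinite horizon for every demand distribution, although this may fail over two periods.

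## 1 Introduction

This work is concerned with a classical model of inventory theory: a single item with a fixed lifetime, reviewed periodically, issued oldest first, and subject to a fixed ordering cost. If the item does not perish, an $(s,S)$ policy is optimal (Scarf, 1960). If it does, the state must record the stock of each age, and the optimal policy is much harder to describe.

Without a fixed cost the problem is well understood. Nahmias and Pierskalla (1973) treated a lifetime of two periods. Fries (1975) and Nahmias (1975) treated general lifetimes and showed that the optimal order decreases with the stock of every age. Chen et al. (2014) and Li and Yu (2014) extended such results by means of discrete convexity.

Nahmias (1978) introduced the fixed cost. He analysed a one-period model in which outdating is charged when the order arrives, proposed that the structure of the optimal policy be inferred from this model, and computed optimal and approximate policies. Zhang et al. (2016) developed a policy with a worst-case guarantee between 3 and 4, and recorded that the structure of the optimal policy is not known. Abouee-Mehrizi et al. (2023) showed numerically that $K$-convexity and the usual sensitivity bounds can fail in a variant with random shelf life.

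To the best of our knowledge, it has remained open whether even the simplest feature of the one-period policy extends to several periods: does a single monotone boundary separate the states in which one orders from those in which one waits?

Gallego and Scheller-Wolf (2000) asked a similar question for a nonperishable item under an order capacity. Rossi et al. (2023) answered it in the negative. They studied the benefit of ordering as a function of the stock, and observed that convolution with a "lumpy" demand, which has atoms above the capacity, can destroy its monotonicity. Our counterexamples rest on their idea. The perishable system has no capacity, but the risk of outdating creates one. We also let the largest demand reset the system, which gives estimates that hold for all horizons at once.

Our contributions are the following (see Table 1).

- For every $m\ge3$ and every discount factor, we give one instance in which no monotone boundary exists for any horizon $n\ge2$. We also show that no bounded number of thresholds describes the optimal policy, even when all stock has the same age.
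- For $m=2$, we prove that a reorder point is optimal over an infinite horizon, and over every horizon if sales are lost. No assumption is made on the shape of the demand distribution.
- For $m=2$ with backorders, we give a two-period counterexample.

| Horizon | $m=2$, backorders | $m=2$, lost sales | $m\ge3$, either case |
|---|---|---|---|
| $n=1$ | holds | holds | holds |
| $n=2$ | can fail | holds | can fail |
| $3\le n<\infty$ | not determined | holds | can fail |
| $n=\infty$ | holds | holds | can fail |

*Table 1: Existence of a monotone ordering boundary. The first row is the known case.*

Section 2 introduces the model, and Section 3 states the property in question. Section 4 proves the positive results. Section 5 presents the counterexamples, and Section 6 concludes.

## 2 Preliminaries on perishable inventory

We use the model of Nahmias (1975, 1978). Demands $D,D_1,D_2,\dots$ are i.i.d. and nonnegative, with finite mean. Orders arrive at once and last $m\ge2$ periods.

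The state is $x=(x_1,\dots,x_{m-1})$, where $x_i$ is the stock with $i$ periods of life left. Let $w=\sum_i x_i$ and $e=(0,\dots,0,1)$. Either $x\ge0$, or $x=we$ with $w<0$, which represents backorders. After an order of $y\ge0$ units, the next state is
$$x'_i=\big(x_{i+1}-(D-x_1-\dots-x_i)^+\big)^+\quad(i\le m-2),\qquad x'_{m-1}=y-(D-w)^+ .$$
Its total is $w'=w+y-\max\{D,x_1\}$.

Let $R_0=0$ and $R_i=(R_{i-1}+D_i-x_i)^+$ for $1\le i\le m-1$. Then $R(x)\triangleq R_{m-1}+D_m$ is the demand that reaches the new order during its life. The expected number of its units that outdate is
$$W(x,y)\triangleq E\,(y-R(x))^+ .$$

The fixed cost is $K>0$. The unit purchase, holding, shortage and outdating costs are $c,h,p,\theta\ge0$, and the discount factor is $\alpha\in(0,1]$. We assume $h+\theta>0$ and $p>(1-\alpha)c$. Let $L(z)\triangleq hE(z-D)^++pE(D-z)^+$. With $n$ periods remaining, and $C_0(x)\triangleq-cw$,
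$$G_n(x,y)\triangleq cy+L(w+y)+\theta W(x,y)+\alpha E\,C_{n-1}(x'),$$
$$C_n(x)\triangleq\min\Big\{G_n(x,0),\;K+\inf_{y\ge0}G_n(x,y)\Big\}.\tag{1}$$
Unmet demand is backordered unless stated otherwise. In the *lost sales* variant, $x'$ is replaced by its positive part $x'^+$, and we assume $p>c$.

Whenever $n=\infty$ we assume $\alpha<1$. The functions $V_n\triangleq C_n+cw$ satisfy a recursion with zero terminal cost. Its transition is continuous, and its one-period cost is lower semicontinuous, bounded below, and coercive in $y$ locally uniformly in $x$. Under these conditions value iteration converges pointwise to the infinite-horizon cost, which solves the optimality equation (Feinberg et al., 2012, Theorem 2). Hence $C_n\to C_\infty$, the pair $C_\infty,G_\infty$ satisfies (1), and $V_\infty$ is bounded below.

Vectors are compared coordinatewise, and Lipschitz constants refer to the $\ell_1$ norm.

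**Lemma 1.**

(a) *$x'$ is nondecreasing in $(x,y)$ and nonincreasing in $D$. It is 1-Lipschitz in $(x,y)$ and in $D$.*

(b) *If $x\ge0$, then $w+y=(x_1-D)^++\min\{D,w+y\}+\|x'^+\|$, and each of the three terms is nondecreasing in $(x,y)$.*

(c) *$R(x)$ is nonincreasing in $x$. It is 1-Lipschitz in $x$ and in each demand.*

*Proof.* Monotonicity and (c) follow from the definitions. For comparable arguments, the distance between the next states is the difference of their totals, so the formula for $w'$ gives the Lipschitz bounds in (a). Two arbitrary arguments are compared through their coordinatewise minimum. The identity in (b) says that each unit outdates, is sold, or is carried over. ∎

## 3 The continuous order property

Define the *benefit of ordering* as
$$b_n(x)\triangleq G_n(x,0)-\inf_{y\ge0}G_n(x,y).$$
Ordering is strictly optimal if $b_n(x)>K$, and waiting is strictly optimal if $b_n(x)<K$. We formalise the question of Section 1 as follows, borrowing the name used by Rossi et al. (2023).

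**Definition 1.** The *continuous order property* holds at horizon $n$ if $b_n(x)>K$ and $\tilde x\le x$ imply $b_n(\tilde x)>K$.

For $m=2$, this says that the ordering decision is governed by a reorder point. For completeness, we prove the one-period case, which goes back to Nahmias (1978).

**Lemma 2.** *$b_1$ is nonincreasing, so the continuous order property holds at horizon 1.*

*Proof.* We have
$$G_1(x,y)-G_1(x,0)=(1-\alpha)cy+L(w+y)-L(w)+\theta W(x,y).$$
This is nondecreasing in $x$, by convexity of $L$ and Lemma 1(c). Under lost sales, the identity $\|x'^+\|=w'+(D-w-y)^+$ gives the same formula with $p$ replaced by $p-\alpha c$. ∎

## 4 The reorder point policy for a two-period lifetime

Let $m=2$, so that $x$ is a scalar. Put $Z_x\triangleq(D-x)^+$ and $\omega(z)\triangleq E(z-D)^+$. Then $x'=y-Z_x$ and $W(x,y)=E\,\omega(y-Z_x)$. Define
$$q\triangleq p-(1-\alpha)c,\qquad a\triangleq(p+\alpha c)ED,\qquad A(x)\triangleq(h+p+\alpha c)\,\omega(x),$$
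$$\ell(z)\triangleq(h+p)z^++\theta\omega(z),\qquad \psi_n\triangleq\ell+\alpha V_{n-1}.$$
Both $A$ and $\ell$ are nondecreasing and vanish on $(-\infty,0]$. Since $0<q\le p$, the function $\ell(z)-\alpha qz$ is nondecreasing on $[0,\infty)$.

Substituting $(x+y-D)^+=(x-D)^++(y-Z_x)^+$ in (1) gives
$$V_n(x)=a-qx+A(x)+\min\Big\{E\psi_n(-Z_x),\;K+\inf_{y\ge0}\big[E\psi_n(y-Z_x)-qy\big]\Big\},\tag{2}$$
$$b_n(x)=E\psi_n(-Z_x)+\sup_{y\ge0}\big[qy-E\psi_n(y-Z_x)\big].\tag{3}$$

**Lemma 3.** *If $\lambda\ge0$ and $\psi_n(z)+\lambda z$ is nondecreasing, then so is $V_n(x)+(q+\lambda)x$. Consequently $\psi_\infty(z)+\alpha qz/(1-\alpha)$ is nondecreasing.*

*Proof.* The map $x\mapsto-Z_x$ is nondecreasing and 1-Lipschitz. Hence $E\psi_n(y-Z_x)+\lambda x$ is nondecreasing for each $y$, and the first claim follows from (2). It implies that $\psi_{n+1}(z)+\alpha(q+\lambda)z$ is nondecreasing. Iterating from $\psi_1=\ell$ gives the second claim. ∎

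Let $J_n(z)\triangleq a-qz+E\psi_n(z-D)$ and $J_n^*\triangleq\inf_{z\ge0}J_n(z)$.

**Lemma 4.** *On $(-\infty,0]$ we have $V_n=\min\{J_n,K+J^*_n\}$ and $b_n=J_n-J_n^*$, and both functions are nonincreasing.*

*Proof.* For $x\le0$, equation (2) reads $V_n(x)=\min\{J_n(x),K+\inf_{z\ge x}J_n(z)\}$. If $V_{n-1}$ is nonincreasing on $(-\infty,0]$, then so is $J_n$, and the infimum equals $J_n^*$. The claim follows by induction from $V_0=0$. For $n=\infty$, monotonicity of $V_\infty$ follows in the limit, and the same step applies. ∎

In the next two lemmas $n=\infty$, and we omit the subscript.

**Lemma 5.** *If $b(0)\ge K$, then $b$ is nonincreasing on $\mathbb R$.*

*Proof.* By Lemma 4, $V$ is constant on $(-\infty,0]$, and hence so is $\psi$. Let $\lambda\ge0$ be the least number for which $\psi(z)+\lambda z$ is nondecreasing. It is finite by Lemma 3. For $z\ge0$,
$$\psi(z)+\alpha\lambda z=[\ell(z)-\alpha qz]+\alpha[V(z)+(q+\lambda)z],$$
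and both brackets are nondecreasing. Thus $\lambda\le\alpha\lambda$, so $\lambda=0$ and $\psi$ is nondecreasing. In (3), the first term equals $\psi(0)$ and the second is nonincreasing in $x$. ∎

**Lemma 6.** *If $b(0)<K$, then $b(x)<K$ for all $x\ge0$.*

*Proof.* Let $\bar V\triangleq K+J^*$ and $g\triangleq K-b(0)>0$. By Lemma 4, $\bar V-g\le V\le\bar V$ on $(-\infty,0]$. For $x\ge0$ define
$$\Gamma(x)\triangleq\bar V-a-\alpha EV(-Z_x).$$
Then $\Gamma$ is nondecreasing, $\Gamma(0)=g$, and $\Gamma\le g+\alpha g$.

Let $\sigma\triangleq\sup_{x\ge0}(b(x)-K)^+$. This is finite by (3), since $V$ is bounded below, $E\psi(-Z_x)\le\alpha\bar V$, and $E\ell(y-Z_x)\ge(h+p)(y-ED)^+$.

By (2), for $z\ge0$,
$$\psi(z)=\alpha\bar V-\alpha\Gamma(z)-\alpha(b(z)-K)^++\varphi(z),\tag{4}$$
where $\varphi(z)\triangleq\ell(z)-\alpha qz+\alpha A(z)$ is nonnegative and nondecreasing.

Fix $x\ge0$. We claim that
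$$\psi(z)-\psi(z')\le\alpha\Gamma(x)+\alpha\sigma\qquad\text{whenever } z\le z'\le z+x.\tag{5}$$
Suppose first that $z\le0$. Then $\psi(z)\le\alpha\bar V$ and $z'\le x$. If $z'\le0$, then $\psi(z')\ge\alpha\bar V-\alpha g$. If $0<z'\le x$, then (4) gives $\psi(z')\ge\alpha\bar V-\alpha\Gamma(x)-\alpha\sigma$. Either way (5) holds, because $g\le\Gamma(x)$. Suppose next that $z>0$. Then (4) bounds the left side of (5) by
$$\alpha(\Gamma(z')-\Gamma(z))+\alpha\sigma\le\alpha^2g+\alpha\sigma,$$
and (5) holds again.

Apply (5) with $z=y-D$ and $z'=y-Z_x$, whose difference is $\min\{D,x\}$. For every $y\ge0$,
$$qy-E\psi(y-Z_x)\le a-J(y)+\alpha\Gamma(x)+\alpha\sigma\le a-J^*+\alpha\Gamma(x)+\alpha\sigma .$$
Since $E\psi(-Z_x)=\bar V-a-\Gamma(x)$, equation (3) yields
$$b(x)-K\le\alpha\sigma-(1-\alpha)\Gamma(x)\le\alpha\sigma-(1-\alpha)g .$$
If $\sigma>0$, taking the supremum over $x$ gives $\sigma<\alpha\sigma$, which is impossible. Hence $\sigma=0$ and $b(x)<K$. ∎

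**Theorem 1.** *Let $m=2$. For every demand distribution, the continuous order property holds at $n=\infty$. Under lost sales it holds at every horizon.*

*Proof.* The first claim follows from Lemmas 4–6.

Under lost sales, (2) and (3) hold for $x\ge0$ with $p$ replaced by $p-\alpha c$, so that $q=p-c$, and with $\psi_n(z)=\ell(z)+\alpha V_{n-1}(z^+)$. This function is constant on $(-\infty,0]$. If it is nondecreasing, then so is $V_n(x)+qx$, as in Lemma 3, and hence so is $\psi_{n+1}$. Since $\psi_1=\ell$, every $\psi_n$ is nondecreasing, and so is the limit $\psi_\infty$. By (3), $b_n$ is nonincreasing. ∎

## 5 Counterexamples

### 5.1 A two-period lifetime

With backorders, Theorem 1 does not extend to all finite horizons.

**Example 1.** Let $m=2$, $\alpha=1$, $c=h=0$, $p=72$, $\theta=108$ and $K=13$. Demand equals $0$, $1$ or $3$ with probabilities $1/2$, $1/6$ and $1/3$.

Here $L(0)=84$, and $L$ has slopes $-72,-36,-24,0$ on the intervals cut out by $0,1,3$. The convex function $G_1(0,\cdot)$ has slope $-9$ on $(0,1)$ and $21$ on $(1,2)$. Its minimum is therefore $75$, and $b_1(0)=9<K$. Lemmas 2 and 4 give $C_1=\min\{L,88\}$.

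It follows that $G_2(x,y)=L(x+y)+E\chi(y-Z_x)$, where $\chi\triangleq108\,\omega+C_1$. We have $\chi(z)=88$ for $z\le-1/18$, and $\chi$ takes the values $84,102,150,198$ at $0,1,2,3$. For integer $x\ge0$, the function $G_2(x,\cdot)$ is piecewise linear, has convex kinks only at integers, and increases on $[3,\infty)$. Its minimum therefore appears in Table 2. It is strictly optimal to order at $x=0$, to wait at $x=1$, and to order at $x=2$.

| $x$ | $y=0$ | $y=1$ | $y=2$ | $y=3$ | $b_2(x)$ | Optimal order |
|---|---|---|---|---|---|---|
| 0 | 170 | 427/3 | 436/3 | 152 | 83/3 | 1 |
| 1 | 400/3 | 364/3 | 128 | 166 | 12 | 0 |
| 2 | 328/3 | 96 | 134 | 182 | 40/3 | 1 |
| 3 | 84 | 102 | 150 | 198 | 0 | 0 |

*Table 2: $G_2(x,y)$ and the optimal policy in Example 1.*

### 5.2 Longer lifetimes

Fix $m\ge3$ and $\alpha\in(0,1]$, and put $M\triangleq m+1$. Let $\xi$ be a random variable with finitely many values in $[0,1]$, such that
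$$P(\xi=0)>0,\qquad \rho\triangleq P(\xi<1)\le\frac1{4m}.$$
Take finitely many pairs $\eta_j\in(0,1)$ and $\kappa_j>0$, possibly none, and a real number $k$.

**Example 2.** For small $\varepsilon>0$, let demand be

- distributed as $\xi$, with probability $\varepsilon$;
- equal to $m+\eta_j$ (a *rare lump*), with probability $\kappa_j\varepsilon^2$;
- equal to $M$ otherwise.

Let $c=h=0$, $p=1$, $\theta=2\varepsilon^{-m}$ and $K=K_0+k\varepsilon$, where $K_0\triangleq1-2E(1-\xi)$.

The mechanism is as follows. When fresh stock lies between $m-1$ and $m$, outdating caps the order at one unit, so the lump $M$ far exceeds the effective capacity. To first order, the benefit of ordering is then constant. If we wait and demand is zero, the stock ages and the cap rises to two units. Holding $m-1$ units, we can then spread one fixed cost over two units. Holding $m$ units we cannot, because a single unit already covers the lump. Waiting is thus less attractive with more stock.

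Constants in $O(\cdot)$ depend only on $m$, the law of $\xi$, the pairs $(\eta_j,\kappa_j)$ and $k$. In particular, they do not depend on $n$ or on the state. Let
$$\mathcal X\triangleq\{x\ge0:w\le M\},\qquad \Omega\triangleq\{(x,y)\ge0:w+y\le M\}.$$
A function on $\Omega$ is *small* if its values and its Lipschitz constant are $O(\varepsilon)$. Let $R^\xi(x)$ denote $R(x)$ computed from independent copies $\xi_1,\dots,\xi_m$ of $\xi$.

**Lemma 7.** *For all sufficiently small $\varepsilon$:*

(a) *if $x\ge0$, then $\theta W(x,\cdot)$ has slope at least 2 beyond $(M-w)^+$;*

(b) *$\theta W(x,y)-2E(y-R^\xi(x))^+$ is small.*

*Proof.* (a) The right derivative is $\theta P(R(x)\le y)$. If $D_1=M$ and the other demands vanish, then $R(x)=(M-w)^+$. The probability of this event, multiplied by $\theta$, equals $2P(D=M)P(\xi=0)^{m-1}/\varepsilon$, which tends to infinity.

(b) We have $R(x)\ge\sum_iD_i-w$. On $\Omega$, demand sequences that contain $M$ therefore contribute nothing. Sequences drawn entirely from $\xi$ have probability $\varepsilon^m$ and give the stated term. The remaining sequences have probability $O(\varepsilon^{m+1})$, and Lemma 1(c) applies. ∎

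**Lemma 8.** *For all sufficiently small $\varepsilon$, and all $1\le n\le\infty$:*

(a) *at $x=we$ with $w\le0$, the unique optimal action is to order up to $m$, and $C_n(we)=C_n(0)$;*

(b) *$C_n(x)+w$ is nondecreasing on $\{x\ge0\}$;*

(c) *$C_n$ is 8-Lipschitz on $\mathcal X$;*

(d) *for $x\in\mathcal X$, the function $G_n(x,\cdot)$ is strictly increasing beyond $M-w$, and on $\Omega$*
$$G_n(x,y)=M+\alpha C_{n-1}(0)-w-y+2E(y-R^\xi(x))^++\Delta_n(x,y),\tag{6}$$
*where $\Delta_n$ is small.*

*Proof.* We use induction. Assume that $C_{n-1}$ satisfies (b), (c) and the equality in (a), as $C_0=0$ does. In particular, $C_{n-1}(x')=C_{n-1}(x'^+)$.

Add $\delta$ units to $x\ge0$ or to $y$. By Lemma 1(b), sales and carried stock both rise, and together they rise by at most $\delta$. Hence $L(w+y)+\alpha EC_{n-1}(x')$ falls by at most $\delta$. Since $W$ is nondecreasing in $x$, this proves (b). Together with Lemma 7(a), it also proves the first claim in (d).

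On $\Omega$, the event $D=M$ gives a shortage of $M-w-y$ and leaves $x'^+=0$. Its complement has probability $O(\varepsilon)$ and leaves $x'^+\in\mathcal X$. Hence $L(w+y)-(M-w-y)$ and $EC_{n-1}(x')-C_{n-1}(0)$ are both small. With Lemma 7(b), this proves (6).

By (6), $G_n$ is 4-Lipschitz on $\Omega$. Let $x,\tilde x\in\mathcal X$, let $y$ be optimal at $x$, and order $\tilde y=\min\{y,M-\tilde w\}$ at $\tilde x$. Then $|y-\tilde y|\le\|x-\tilde x\|$, and $\tilde y>0$ only if $y>0$. Thus $C_n(\tilde x)\le C_n(x)+8\|x-\tilde x\|$, which is (c).

Next, $R^\xi(0)=\xi_1+\dots+\xi_m$ is at most $m$, and it is below $m$ with probability at most $m\rho\le1/4$. By (6), the slopes of $G_n(0,\cdot)$ are at most $-1/2+O(\varepsilon)$ on $(0,m)$ and at least $1-O(\varepsilon)$ on $(m,M)$. Its unique minimiser is therefore $m$, and $b_n(0)\ge m/2-O(\varepsilon)>K$. For $w<0$, the value $G_n(we,y)$ equals $G_n(0,w+y)$ if $w+y\ge0$, and exceeds $G_n(0,0)$ otherwise. This proves (a).

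The three induction hypotheses survive pointwise limits. The same step therefore applies to $n=\infty$. ∎

Let $B(y)\triangleq y-2E(y-\xi_1-\xi_2)^+$ and $S\triangleq\xi_1+\dots+\xi_{m-1}$. For $\tau\in[0,1]$ define
$$U(\tau)\triangleq E\big[B(2)-B(2-(\tau-\xi)^+)\big],\qquad T(\tau)\triangleq2(m-1)\sum_j\kappa_jE(\tau-\eta_j-S)^+ .$$
The slopes of $B$ on $(0,2)$ lie in $[1-4\rho,1]\subseteq[2/3,1]$, and its slope beyond 2 is $-1$. Therefore
$$\tfrac23E(\tau-\xi)^+\le U(\tau)\le E(\tau-\xi)^+ .\tag{7}$$

**Lemma 9.** *For $2\le n\le\infty$ and $\tau\in[0,1]$,*
$$b_n\big((m-1+\tau)e\big)=K_0+\varepsilon\big[\alpha(1-K_0)-1+\alpha U(\tau)-T(\tau)\big]+O(\varepsilon^2).$$

*Proof.* Let $t=m-1+\tau$ and $x=te$. Since $t\ge m-1$, we have $R^\xi(x)=\xi_m$. By Lemma 8(d), $G_n(x,\cdot)$ decreases on $[0,1]$ and increases afterwards. So $b_n(x)=G_n(x,0)-G_n(x,1)$, and we compute its three components.

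*Shortage.* We have $L(t)-L(t+1)=1-\varepsilon+O(\varepsilon^2)$.

*Outdating.* We have $W(x,0)=0$. In $\theta W(x,1)$, sequences containing $M$ contribute nothing, and sequences with two or more rare lumps contribute $O(\varepsilon^2)$. A single rare lump in the last position contributes nothing. A single rare lump $m+\eta_j$ in any of the other $m-1$ positions makes $R(x)$ distributed as $1+\eta_j-\tau+S$. Thus
$$\theta W(x,1)=2E(1-\xi)+\varepsilon T(\tau)+O(\varepsilon^2).$$

*Future cost.* Demand $M$ leads to the cost $C_{n-1}(0)$ under both actions. Rare lumps contribute $O(\varepsilon^2)$ to the difference, by Lemma 8(c). Demand $\xi$ leads to the state
$$x^y\triangleq(0,\dots,0,t-\xi,y)\in\mathcal X,\qquad y\in\{0,1\}.$$
This is where $m\ge3$ is needed.

Since $n-1\ge1$, Lemma 8(d) shows that for $\tilde x\in\mathcal X$,
$$C_{n-1}(\tilde x)=\text{const}-\tilde w-(\beta(\tilde x)-K_0)^++O(\varepsilon),$$
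where
$$\beta(\tilde x)\triangleq\max_{0\le z\le M-\tilde w}\big\{z-2E(z-R^\xi(\tilde x))^+\big\}.$$
Because $t-\xi\ge m-2$, we have $R^\xi(x^y)=(\xi_{m-1}-y)^++\xi_m$.

For $y=1$, this equals $\xi_m$, so $\beta(x^1)\le K_0$. For $y=0$, the upper limit on $z$ is $2-\tau+\xi\ge1$, so
$$\beta(x^0)=B(2-(\tau-\xi)^+)\ge B(1)\ge K_0 .$$
Using $B(2)=2K_0$, we obtain
$$C_{n-1}(x^0)-C_{n-1}(x^1)=1-K_0+B(2)-B(2-(\tau-\xi)^+)+O(\varepsilon).$$
The future cost therefore contributes $\alpha\varepsilon[1-K_0+U(\tau)]+O(\varepsilon^2)$. Combining the three components proves the lemma. ∎

**Theorem 2.** *For every $m\ge3$ and $\alpha\in(0,1]$, there is an instance with demand on $\{0,1,m+1\}$ such that*
$$b_n((m-1)e)<K<b_n(me)\qquad\text{for all }2\le n\le\infty .$$
*If $\alpha<1$, an optimal infinite-horizon policy started with no stock visits both states infinitely often, almost surely. The same statements hold under lost sales.*

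*Proof.* In Example 2, take no rare lumps, and let $\xi\in\{0,1\}$ with $\rho=1/(4m)$. Set $k=\alpha(1-K_0)-1+\alpha\rho/3$. Then $T=0$, and (7) gives $U(0)=0$ and $U(1)\ge2\rho/3$. By Lemma 9,
$$b_n((m-1)e)-K=-\tfrac13\alpha\rho\varepsilon+O(\varepsilon^2),\qquad b_n(me)-K\ge\tfrac13\alpha\rho\varepsilon-O(\varepsilon^2).$$
Both bounds are uniform in $n$, so a single small $\varepsilon$ serves all horizons.

By Lemma 8(d), the stock after ordering never exceeds $M$, so each demand $M$ empties the system. By Lemma 8(a), the next order raises the stock to $m$ fresh units. A demand of 1 then leads to $(m-1)e$, and a demand of 0 leads to $me$. Each of these two demand patterns occurs infinitely often, almost surely.

Finally, $C_n(x')=C_n(x'^+)$ by Lemma 8(a). Hence the backorder and lost sales recursions coincide on $\{x\ge0\}$. ∎

Rare lumps make the failure much stronger.

**Theorem 3.** *For every $m\ge3$, $\alpha\in(0,1]$ and $N\ge1$, there are an instance and levels $t_1<\dots<t_{2N}$ with the following property. For all $2\le n\le\infty$, ordering is strictly optimal at $t_ie$ when $i$ is odd, and waiting is strictly optimal at $t_ie$ when $i$ is even. This holds under backorders and under lost sales.*

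The proof is in Appendix A. The counterexamples do not depend on atoms or on vanishing costs, as we show in Appendix B.

**Corollary 1.** *At any one of the horizons covered, the strict preferences between ordering and waiting in Example 1 and Theorems 2 and 3 also occur in instances with $c,h>0$ and a smooth demand density that is positive on $(0,\infty)$.*

## 6 Conclusions

We asked whether the monotone ordering boundary of the one-period perishable model with a fixed cost persists over longer horizons. For every lifetime of three or more periods it need not, and the ordering region may split into arbitrarily many intervals along a single axis. The multi-period structure therefore cannot, in general, be inferred from the one-period model. Over an infinite horizon the classification is complete: the boundary exists for all instances if and only if the lifetime is two.

We have not classified the finite horizons $n\ge3$ for $m=2$ with backorders. Moreover, our instances for $m\ge3$ have a very large outdating cost, so they do not indicate how often violations arise in practice. Future work may seek conditions on demand, such as log-concavity, that restore the property for longer lifetimes.

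## Appendix A. Generating instances with many ordering intervals

*Proof of Theorem 3.* In Example 2 take $k=\alpha(1-K_0)-1$. By Lemma 9,
$$b_n((m-1+\tau)e)-K=\varepsilon[\alpha U(\tau)-T(\tau)]+O(\varepsilon^2).$$
Let $\delta=1/(2N)$. It suffices to make $\alpha U(i\delta)-T(i\delta)$ positive for odd $i$ and negative for even $i$, where $1\le i\le2N$. We can then take $t_i=m-1+i\delta$ and $\varepsilon$ small.

For $j=0,\dots,N-1$ put
$$P(\xi=2j\delta)=\lambda u_j,\qquad\eta_j=(2j+1)\delta,\qquad\kappa_j=\lambda^{2-m}v_j,$$
and place the remaining mass of $\xi$ at 1. The positive numbers $u_j,v_j,\lambda$ are chosen below.

Outcomes in which some summand of $S$ equals 1 contribute nothing to $T$. Hence $T=\lambda\tilde T$, where
$$\tilde T(\tau)=2(m-1)\sum_{i,i_1,\dots,i_{m-1}}v_i\,u_{i_1}\cdots u_{i_{m-1}}\big(\tau-\delta-2\delta(i+i_1+\dots+i_{m-1})\big)^+$$
does not depend on $\lambda$. We choose $u_0,v_0,u_1,v_1,\dots$ in this order.

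At $\tau=(2j+1)\delta$, the value $\tilde T(\tau)$ involves only weights with index below $j$, while (7) gives $U(\tau)\ge\frac23\lambda u_j\delta$. Choose $u_j$ so large that $\frac23\alpha u_j\delta>\tilde T(\tau)$.

At $\tau=(2j+2)\delta$, inequality (7) gives $U(\tau)\le\lambda(u_0+\dots+u_j)$, while $\tilde T(\tau)\ge v_ju_0^{m-1}\delta$. Choose $v_j$ so large that $v_ju_0^{m-1}\delta>u_0+\dots+u_j$.

Later choices do not affect these inequalities. Finally, take $\lambda$ with $\lambda\sum_ju_j\le1/(4m)$. The lost sales case follows as in Theorem 2. ∎

## Appendix B. Positive costs and smooth demand

*Proof of Corollary 1.* Each claim consists of finitely many strict inequalities between $b_n(x)$ and $K$ at states $x\ge0$. It therefore suffices to show that $b_n(x)$ changes little.

First raise $c$ and $h$ from zero. The final stock is at most $w$ plus the total quantity ordered. Hence, under any policy, the added cost net of salvage is at least $-cw$. Under policies that are optimal for $c=h=0$, orders, stock and backorders are bounded, so the added cost is $O(c+h)$. Both bounds are uniform in $n$ when $\alpha<1$. Thus $G_n(x,0)$ and $\inf_yG_n(x,y)$ converge to their original values as $c,h\downarrow0$. Fix small positive values of $c$ and $h$.

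Now replace $D$ by $D+\delta Y$, where $Y$ is lognormal and independent of $D$. Since $P(D=0)>0$, the new demand has a smooth density that is positive on $(0,\infty)$. By Lemma 1, $C_n$ is $\Lambda_n$-Lipschitz, where $\Lambda_0=c$ and $\Lambda_n=\max\{h,p\}+\theta+\alpha\Lambda_{n-1}$. Writing tildes for the perturbed instance, Lemma 1 also gives
$$\sup|\tilde G_n-G_n|\le\big(\max\{h,p\}+m\theta+\alpha\Lambda_{n-1}\big)\,\delta\,EY+\alpha\sup|\tilde C_{n-1}-C_{n-1}| .$$
Moreover, $\sup|\tilde C_n-C_n|\le\sup|\tilde G_n-G_n|$. Hence $\sup|\tilde b_n-b_n|=O(\delta)$ for each finite $n$. When $\alpha<1$ the bounds are uniform in $n$, and so they also cover $n=\infty$. ∎
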